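\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\bR{\mathbb{R}}
\newcommand\bC{\mathbb{C}}
\newcommand\sB{\mathcal{B}}
\newcommand\sC{\mathcal{C}}
\newcommand{\ls}{\langle}
\newcommand{\rs}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of the explicit basin of attraction\\ for non-convex sparse spike estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Off-the-grid spikes can be estimated from linear measurements by least squares in their amplitudes and positions. Traonmilin and Aujol proved that, under a restricted isometry property (RIP), gradient descent on this non-convex functional converges to a global minimizer from every point of an explicit ball. Their proof extends a kernel metric to derivatives of Dirac masses, then shows that the functional is convex on the ball. We give a short elementary proof that needs neither step. The RIP is used at the minimizer only, and the rest is a comparison between a chord and a tangent of one curve. The noiseless and noisy cases are treated together, the hypotheses are weaker and the ball is larger. Their bounds on the Hessian follow from the same two lemmas.
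\end{abstract}

\section{Introduction}

\subsection{Context}

In super-resolution \cite{CF} and in compressive clustering \cite{KTTG}, one has to recover a combination $x_0$ of $k$ Dirac masses from
\[
 y=Ax_0+e\in\bC^m,\qquad Ax=\int\alpha(t)\,\mathrm{d}x(t).
\]
Here $e$ is a noise and $\alpha=(\alpha_1,\dots,\alpha_m)$ is of class $\sC^2$ on the closed ball $\sB\subset\bR^d$ of centre $0$ and radius $R$. Practical algorithms refine a first guess of the amplitudes and positions by gradient descent, so it matters how accurate this guess has to be. The main result of Traonmilin and Aujol \cite[Corollaries 3.1 and 3.2]{TA} answers with an explicit radius when $A$ has a RIP on separated spikes. They derive it from bounds on the Hessian \cite[Theorems 2.1 and 3.1]{TA}. This article gives simpler proofs of both.

\subsection{Parametrization of the model}

Norms without subscript are Euclidean. For $\theta=(b_1,\dots,b_k,s_1,\dots,s_k)\in\bR^k\times\sB^k$, abbreviated to $(b,s)$, put
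\[
 \phi(\theta)=\sum_{r=1}^k b_r\delta_{s_r},\qquad
 \Psi(\theta)=A\phi(\theta)=\sum_{r=1}^k b_r\alpha(s_r),\qquad
 g(\theta)=\|\Psi(\theta)-y\|^2 .
\]
Let $\Theta_{k,\epsilon}$ be the set of those $\theta$ with $\|s_r-s_l\|>\epsilon$ for all $r\neq l$, and let $\Sigma_{k,\epsilon}=\phi(\Theta_{k,\epsilon})$. Throughout, $x_0\in\Sigma_{k,\epsilon}$, and $\theta^*=(a,t)$ is a minimizer of $g$ over $\Theta_{k,\epsilon}$, labelled so that $|a_1|\leq\dots\leq|a_k|$. Comparison with $x_0$ gives
\begin{equation}\label{eq:res}
 \|\Psi(\theta^*)-y\|\leq\|e\|.
\end{equation}

\subsection{Gradient descent and basins of attraction}\label{sec:def}

\begin{definition}[Basin of attraction]
The ball $\Lambda_\beta=\{\theta:\|\theta-\theta^*\|<\beta\}$ is a basin of attraction of $\theta^*$ if, for some step $\tau>0$, the iteration $\theta_{n+1}=\theta_n-\tau\nabla g(\theta_n)$ tends to $\theta^*$ from every $\theta_0\in\Lambda_\beta$.
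\end{definition}

This presupposes that $g$ is defined on $\Lambda_\beta$, that is, $\|t_r\|+\beta\leq R$ for all $r$. The convention is implicit in \cite{TA}, and we adopt it in all statements about basins. It is not needed for Fourier measurements (Remark~\ref{rem:fourier}).

\subsection{Related work}

The kernel RIP, dipoles and mutual coherence come from \cite{GBKT}, as does the bound on cross terms that we reprove in Lemma~\ref{lem:first}. In \cite{TA}, the scalar product, the coherence and the RIP are extended one after the other to distributions of order one. The Hessian is computed entry by entry and bounded with the theorems of Gershgorin and Weyl, and convex optimization gives the basin.

The simplest later treatment that we know is that of Traonmilin, Aujol and Leclaire \cite{TAL}, for general low-dimensional models. We borrow two of its ideas: working along one direction at a time, and viewing tangent vectors as limits of secants. That proof still requires an extension of the norm to tangent vectors, to be justified for each model. It also requires a whole neighbourhood of $\theta^*$ to lie in the model, and convexity along the segments to $\theta^*$. Linear rates and upper bounds on the size of basins are given in \cite{TABL}, which we cite from its abstract. Hessian estimates also underlie the results on preconditioned descent for low-pass measurements \cite{FC}, where the basin is independent of $k$, and on variable projection \cite{KFL}. For general separable models, \cite{MFP} perturbs the Hessian from its value at a single point, which takes third derivatives.

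Replacing convexity by a comparison between increments and derivatives of the forward map is a classical idea for the nonlinear Landweber iteration \cite{HNS,HQS}. Studying least squares through the images of segments is the point of view of \cite{Ch}, and the final contraction argument is standard (see for instance \cite{CLS}). Our observation is that these ideas make most of the construction of \cite{TA} unnecessary, with no loss in the radius.

\subsection{Contributions and organization of the paper}

Everything rests on two lemmas, on the first and second derivatives of $\Psi$.
\begin{enumerate}
\item Section~\ref{sec:hessian} states them and deduces the Hessian bounds of \cite{TA}, with $4$ in place of the factor $2(d+1)$. The hypotheses are applied to finite sums of Dirac masses before any limit is taken, so no norm has to be extended. One constant in \cite{TA} needs a correction for large balls (Remark~\ref{rem:printed}).
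\item Section~\ref{sec:basin} obtains the basin directly from the two lemmas, without the Hessian bounds. It contains the noiseless and noisy basins of \cite{TA}, and it needs the RIP at separation $\epsilon$ instead of $\epsilon/2$.
\end{enumerate}
Section~\ref{sec:convex} discusses convexity. The proofs are in the Annex and use only calculus.

\section{Conditioning of the Jacobian and of the Hessian}\label{sec:hessian}

\subsection{Notations}

We treat $\bC^m$ as a real Euclidean space, with $\ls z,z'\rs=\mathrm{Re}\sum_l z_l\overline{z'_l}$. A direction in parameter space is written $u=(p,v)$, with $p_r\in\bR$ and $v_r\in\bR^d$, and $\partial_u$ is the derivative along $u$. As in \cite{TA}, $D_{A,R}$ is the supremum of $|\alpha_l''(s)[v,v']|$ over $l$, $s\in\sB$ and unit vectors $v,v'$. With $D=\sqrt m\,D_{A,R}$,
\begin{equation}\label{eq:D}
 \|\alpha''(s)[v,v']\|\leq D\|v\|\|v'\| .
\end{equation}
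In particular $\alpha'$ is $D$-Lipschitz for the operator norm $\|\cdot\|_{op}$.

\subsection{Kernel, coherence and the RIP}

Let $h(s,t)=\rho(\|s-t\|)$, where $\rho$ is of class $\sC^2$, $|\rho|\leq\rho(0)=1$, $\rho'(0)=0$ and $\rho''(0)<0$. With $\kappa=\sqrt{|\rho''(0)|}$,
\begin{equation}\label{eq:rho}
 2(1-\rho(z))=\kappa^2z^2+o(z^2)\qquad(z\to0).
\end{equation}
For finitely supported measures, put $\ls x,x'\rs_h=\iint h\,\mathrm{d}x\,\mathrm{d}x'$ and $\|x\|_h^2=\ls x,x\rs_h$. A \emph{dipole} is a combination of two Dirac masses whose distance is at most a fixed positive width. The value of this width plays no role here.

\begin{assumption}[At separation $\epsilon$]\label{as}
There are $\mu\geq0$ and $0\leq\gamma<1$ such that:
\begin{itemize}
\item (coherence) $\ls\pi,\pi'\rs_h\leq\mu\|\pi\|_h\|\pi'\|_h$ for all dipoles $\pi,\pi'$ whose supports are more than $\epsilon$ apart;
\item (RIP) $(1-\gamma)\|x\|_h^2\leq\|Ax\|^2\leq(1+\gamma)\|x\|_h^2$ for all $x\in\Sigma_{k,\epsilon}-\Sigma_{k,\epsilon}$.
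\end{itemize}
\end{assumption}

The assumption at separation $\epsilon/2$ implies the one at separation $\epsilon$. In \cite{TA}, $\rho$ is also compared with a parabola on an interval $[0,c_h]$; we do not use this. We write
\[
 \lambda_\pm=(1\pm\gamma)(1\pm(k-1)\mu),\qquad P=\kappa\sqrt{1+\gamma}.
\]

\subsection{First and second derivatives of $\Psi$}

The first lemma is the only place where Assumption~\ref{as} enters.

\begin{lemma}[First derivative]\label{lem:first}
Under Assumption~\ref{as}, let $\theta=(b,s)\in\Theta_{k,\epsilon}$ have its positions in the interior of $\sB$. Then $\|\alpha'(s_r)\|_{op}\leq P$ for all $r$, and for every $u=(p,v)$,
\[
 \lambda_-Q\leq\|\partial_u\Psi(\theta)\|^2\leq\lambda_+Q,
 \qquad\text{where } Q=\sum_r\bigl(p_r^2+\kappa^2b_r^2\|v_r\|^2\bigr).
\]
\end{lemma}

\begin{proof}
In Appendix~\ref{app:2}.
\end{proof}

The second lemma requires no separation.

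\begin{lemma}[Second derivative]\label{lem:second}
Let $\theta=(b,s)$ and $N$ satisfy $\|\alpha'(s_r)\|_{op}\leq N$ and $|b_r|D\leq\frac32N$ for all $r$. Then $\|\partial_u^2\Psi(\theta)\|\leq2N\|u\|^2$ for every $u$.
\end{lemma}

\begin{proof}
In Appendix~\ref{app:2}.
\end{proof}

\subsection{Control of the Hessian}

This subsection is not used in Section~\ref{sec:basin}.

\begin{theorem}[Control of the Hessian]\label{th:hessian}
Under Assumption~\ref{as}, for $\theta=(b,s)\in\Theta_{k,\epsilon}$ and $\|u\|=1$,
\[
 2\lambda_-\min\bigl(1,\kappa^2\min_rb_r^2\bigr)-\xi
 \;\leq\; u^T\nabla^2g(\theta)u\;\leq\;
 2\lambda_+\max\bigl(1,\kappa^2\max_rb_r^2\bigr)+\xi,
\]
where $\xi=4\max\bigl(\tfrac23D\max_r|b_r|,P\bigr)\|\Psi(\theta)-y\|$.
\end{theorem}

\begin{proof}
In Appendix~\ref{app:2}.
\end{proof}

By \eqref{eq:res}, $\|\Psi(\theta)-y\|\leq\|\Psi(\theta)-\Psi(\theta^*)\|+\|e\|$. As $4\leq2(d+1)$, the theorem contains \cite[Theorem 2.1]{TA}. Its uniform version follows.

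\begin{corollary}[Uniform control]\label{cor:uniform}
Let $\theta\in\Lambda_\beta$ have its positions in $\sB$. Suppose either that Assumption~\ref{as} holds at separation $\epsilon/2$ and $\beta\leq\epsilon/4$, or that it holds at separation $\epsilon$ and $\theta\in\Theta_{k,\epsilon}$. Then, for $\|u\|=1$,
\[
 2\lambda_-\min\bigl(1,\kappa^2(|a_1|-\beta)_+^2\bigr)-\xi'
 \leq u^T\nabla^2g(\theta)u\leq
 2\lambda_+\max\bigl(1,\kappa^2(|a_k|+\beta)^2\bigr)+\xi',
\]
where $\xi'=4\max\bigl(\tfrac23(|a_k|+\beta)D,P\bigr)\bigl(\|\Psi(\theta)-\Psi(\theta^*)\|+\|e\|\bigr)$.
\end{corollary}

\begin{proof}
In Appendix~\ref{app:2}.
\end{proof}

\begin{remark}\label{rem:printed}
The proofs of \cite[Theorems 3.1 and 3.2]{TA} yield these bounds with the larger factor $2(d+1)\max((|a_k|+\beta)D,P)$ in $\xi'$, so the corollary contains all that they establish. The printed statements have $|a_k|$ instead of $|a_k|+\beta$ in this factor, and omit the positive part. The corollary implies them as printed whenever $\beta\leq\min(|a_1|,\frac{3d-1}{4}|a_k|)$. This includes the range $\beta\leq|a_1|/2$ used for the basins of \cite{TA}. Without a restriction relating $\beta$ to the amplitudes, the printed bounds are false (Appendix~\ref{app:ex}).
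\end{remark}

\section{Explicit basin of attraction}\label{sec:basin}

In this section, as in \cite{TA}, we suppose that $a_1\neq0$, that $(k-1)\mu<1$, and that the $t_r$ are interior to $\sB$. Then $\theta^*$ is interior to $\Theta_{k,\epsilon}$, so $\nabla g(\theta^*)=0$. Put
\[
 \sigma=\sqrt{\lambda_-}\,\min(1,\kappa|a_1|),\qquad K=\max(|a_k|D,P).
\]

\subsection{Uniform control of the gradient}

The map $\Psi$ sends a ray from $\theta^*$ to a curve with initial speed at least $\sigma$ and acceleration at most of order $K$. For a time of order $\sigma/K$, such a curve keeps moving away from its starting point. This is the reason for the main theorem.

\begin{theorem}\label{th:basin}
Under Assumption~\ref{as} at separation $\epsilon$, suppose that
\[
 0<\beta\leq\frac{\sigma}{5K}\qquad\text{and}\qquad\|e\|\leq\frac{\sigma^2}{8K}.
\]
Then
\begin{equation}\label{eq:radial}
 \ls\nabla g(\theta),\theta-\theta^*\rs\geq\frac{\sigma^2}{8}\|\theta-\theta^*\|^2\qquad\text{for all }\theta\in\Lambda_\beta,
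\end{equation}
and $\Lambda_\beta$ is a basin of attraction of $\theta^*$. More precisely, let $L=\sup_{\Lambda_\beta}\|\nabla^2g\|_{op}$ and $0<\tau\leq\sigma^2/(8L^2)$. For every $\theta_0\in\Lambda_\beta$,
\[
 \|\theta_n-\theta^*\|^2\leq(1-\tau\sigma^2/8)^n\|\theta_0-\theta^*\|^2 .
\]
\end{theorem}

\begin{proof}
In Appendix~\ref{app:3}.
\end{proof}

\begin{remark}\label{rem:fourier}
Away from $\theta^*$, the proof uses nothing about $A$ except the smoothness of $\alpha$ and \eqref{eq:D}. For weighted Fourier measurements these hold on all of $\bR^d$, so the positions may leave $\sB$ and the convention of Section~\ref{sec:def} can be dropped.
\end{remark}

\subsection{The radii of Traonmilin and Aujol in the noiseless and noisy cases}

With $w=\min(1,\kappa|a_1|/2)$ and $S=\sqrt{1+2\kappa^2\|a\|^2}$, the constants of \cite{TA} are
\[
 C_1=\frac{\lambda_-}{(d+1)\sqrt{\lambda_+}},\qquad
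 C_2=\frac{w^2}{KS},\qquad
 C_3=\frac{w^2}{K(1+S)}.
\]

\begin{corollary}[of Theorem~\ref{th:basin}]\label{cor:TA}
Under Assumption~\ref{as} at separation $\epsilon$, the ball $\Lambda_\beta$ is a basin of attraction of $\theta^*$ in each of the following cases:
\begin{enumerate}
\item[(i)] $0<\beta\leq C_1C_2$ and $e=0$;
\item[(ii)] $0<\beta\leq C_1C_3$ and $\|e\|\leq\sqrt{\lambda_+}\,C_1C_3$.
\end{enumerate}
\end{corollary}

\begin{proof}
In Appendix~\ref{app:3}.
\end{proof}

Corollary 3.1 of \cite{TA} is case (i) with $\beta=\min(c_h,|a_1|/2,C_1C_2)$. Corollary 3.2 of \cite{TA} is case (ii) with $\beta=\min(c_h,|a_1|/2,C_1C_3)$ and $\|e\|\leq\sqrt{\lambda_+}\,\beta$. Both are stated there under the stronger assumption at separation $\epsilon/2$.

The radius $\sigma/(5K)$ is free of the factors $d+1$ and $S$ in the denominator of $C_1C_2$. For amplitudes of a fixed modulus, $S$ grows like $\sqrt k$.

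\section{What becomes of convexity?}\label{sec:convex}

Theorem~\ref{th:basin} does not assert that $g$ is convex on the larger ball, and we have not optimized its step. Convexity on the balls of \cite{TA} is not lost, however. In either case of Corollary~\ref{cor:TA}, suppose also that $\beta\leq\epsilon/4$ and that Assumption~\ref{as} holds at separation $\epsilon/2$. Then $\Lambda_\beta\subset\Theta_{k,\epsilon/2}$. Since $\beta\leq\sigma/(5K)\leq|a_1|/5$, we have $a_r^2/4\leq b_r^2\leq2a_r^2$ on $\Lambda_\beta$, so $\Psi$ is $\sqrt{\lambda_+}\,S$-Lipschitz there by Lemma~\ref{lem:first}. Hence
\[
 \xi\leq4K\bigl(\sqrt{\lambda_+}\,S\beta+\|e\|\bigr)\leq2\lambda_-w^2,
\]
and Theorem~\ref{th:hessian} shows that $\nabla^2g$ is positive semi-definite on $\Lambda_\beta$.

This computation shows where $S$ comes from. The convexity argument bounds the residual $\Psi(\theta)-y$ by its norm. The proof of \eqref{eq:radial} uses instead that $\Psi(\theta)-\Psi(\theta^*)$ is nearly aligned with the derivative of $\Psi$ along the ray.

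\appendix
\section{Annex}

\subsection{Proofs for Section~\ref{sec:hessian}}\label{app:2}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
For small $\eta>0$, the measures $\pi_r=(b_r+\eta p_r)\delta_{s_r+\eta v_r}-b_r\delta_{s_r}$ are dipoles with supports more than $\epsilon$ apart. Their sum $\phi(\theta+\eta u)-\phi(\theta)$ lies in $\Sigma_{k,\epsilon}-\Sigma_{k,\epsilon}$. For $r\neq l$, coherence applied to $\pm\pi_r$ and $\pi_l$ gives $|\ls\pi_r,\pi_l\rs_h|\leq\frac\mu2(\|\pi_r\|_h^2+\|\pi_l\|_h^2)$. The cross terms of $\|\sum_r\pi_r\|_h^2$ therefore total at most $(k-1)\mu\sum_r\|\pi_r\|_h^2$ in absolute value, and the RIP gives
\[
 \lambda_-\sum_r\|\pi_r\|_h^2\leq\|\Psi(\theta+\eta u)-\Psi(\theta)\|^2\leq\lambda_+\sum_r\|\pi_r\|_h^2 .
\]
By \eqref{eq:rho},
\[
 \|\pi_r\|_h^2=\eta^2p_r^2+2b_r(b_r+\eta p_r)\bigl(1-\rho(\eta\|v_r\|)\bigr)
 =\eta^2\bigl(p_r^2+\kappa^2b_r^2\|v_r\|^2\bigr)+o(\eta^2).
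\]
Dividing by $\eta^2$ and letting $\eta\to0$ proves the bounds on $\partial_u\Psi$.

The measure $\delta_{s_r+\eta v_r}-\delta_{s_r}$ also lies in $\Sigma_{k,\epsilon}-\Sigma_{k,\epsilon}$, as the other spikes may be given amplitude zero. So $\|\alpha(s_r+\eta v_r)-\alpha(s_r)\|^2\leq2(1+\gamma)(1-\rho(\eta\|v_r\|))$, and the same limit gives $\|\alpha'(s_r)v_r\|\leq P\|v_r\|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
We have $\partial_u^2\Psi(\theta)=\sum_r\bigl(2p_r\alpha'(s_r)v_r+b_r\alpha''(s_r)[v_r,v_r]\bigr)$. By \eqref{eq:D} and the inequality $2|p_r|\|v_r\|\leq2p_r^2+\frac12\|v_r\|^2$,
\[
 \|\partial_u^2\Psi(\theta)\|\leq N\sum_r\bigl(2|p_r|\|v_r\|+\tfrac32\|v_r\|^2\bigr)\leq2N\|u\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hessian}]
By continuity we may take the $s_r$ interior to $\sB$. The chain rule gives
\begin{equation}\label{eq:chain}
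 u^T\nabla^2g(\theta)u=2\|\partial_u\Psi(\theta)\|^2+2\ls\partial_u^2\Psi(\theta),\Psi(\theta)-y\rs .
\end{equation}
Lemma~\ref{lem:first} bounds the first term, since $Q$ is a convex combination of $1$ and the $\kappa^2b_r^2$. Lemma~\ref{lem:second} with $N=\max(\frac23D\max_r|b_r|,P)$ bounds the modulus of the second by $\xi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
In the first case $\|s_r-s_l\|>\epsilon-2\beta\geq\epsilon/2$ for $r\neq l$. So in both cases Theorem~\ref{th:hessian} applies at the assumed separation. Insert \eqref{eq:res} and $(|a_1|-\beta)_+\leq|b_r|\leq|a_k|+\beta$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:basin}}\label{app:3}

\begin{proof}[Proof of Theorem~\ref{th:basin}]
Since $\sigma\leq\kappa|a_1|\leq K|a_1|$, we have $\beta D\leq|a_1|D/5\leq K/5$. By Lemma~\ref{lem:first} at $\theta^*$ and \eqref{eq:D}, both $\|\alpha'(s_r)\|_{op}$ and $|b_r|D$ are at most $K+\beta D\leq\frac54K$ on $\Lambda_\beta$. Lemma~\ref{lem:second} then gives $\|\partial_u^2\Psi\|\leq M:=\frac52K$ on $\Lambda_\beta$ for every unit vector $u$. The hypotheses read
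\[
 M\beta\leq\tfrac12\sigma,\qquad M\|e\|\leq\tfrac5{16}\sigma^2 .
\]

Let $\theta=\theta^*+\ell u$ with $\|u\|=1$ and $0<\ell<\beta$. Consider the curve $\psi(z)=\Psi(\theta^*+zu)-y$ on $[0,\ell]$, with initial, final and mean velocities
\[
 W=\psi'(0),\qquad X=\psi'(\ell),\qquad Y=\frac1\ell\int_0^\ell\psi'(z)\,\mathrm{d}z .
\]
Lemma~\ref{lem:first} at $\theta^*$ gives $\|W\|\geq\sigma$. As $\psi'$ is $M$-Lipschitz, $\|X-W\|\leq M\ell\leq\sigma/2$, and both $\|Y-W\|$ and $\|Y-X\|$ are at most $M\ell/2\leq\sigma/4$. Thus $\|X+Y\|\geq2\sigma-\frac34\sigma$, and
\[
 \ls X,Y\rs=\tfrac14\bigl(\|X+Y\|^2-\|X-Y\|^2\bigr)\geq\tfrac14\bigl(\tfrac{25}{16}-\tfrac1{16}\bigr)\sigma^2=\tfrac38\sigma^2 .
\]
Now $\psi(\ell)=\ell Y+\psi(0)$. Moreover $\ls W,\psi(0)\rs=\frac12\partial_ug(\theta^*)=0$, and $\|\psi(0)\|\leq\|e\|$ by \eqref{eq:res}. Hence
\[
 \tfrac12\partial_ug(\theta)=\ls X,\psi(\ell)\rs=\ell\ls X,Y\rs+\ls X-W,\psi(0)\rs
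 \geq\ell\bigl(\tfrac38\sigma^2-M\|e\|\bigr)\geq\tfrac1{16}\ell\sigma^2 .
\]
Multiplying by $2\ell$ gives \eqref{eq:radial}.

Finally, $L$ is finite because $g$ is $\sC^2$ on the compact closure of $\Lambda_\beta$, and $\|\nabla g(\theta)\|\leq L\ell$ because $\nabla g(\theta^*)=0$. For $0<\tau\leq\sigma^2/(8L^2)$, expanding the square and using \eqref{eq:radial},
\[
 \|\theta-\tau\nabla g(\theta)-\theta^*\|^2\leq\bigl(1-\tfrac14\tau\sigma^2+\tau^2L^2\bigr)\ell^2\leq\bigl(1-\tfrac18\tau\sigma^2\bigr)\|\theta-\theta^*\|^2 .
\]
By induction, the iterates remain in $\Lambda_\beta$ and converge at the stated rate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:TA}]
From $1\geq w$ and $\kappa\|a\|\geq2w$ we get $S\geq3w$ and $1+S\geq4w$. As $\lambda_-\leq1\leq\lambda_+$ and $d+1\geq2$,
\[
 C_1C_3\leq C_1C_2\leq\frac{\lambda_-w}{6K}\leq\frac{\sigma}{6K},
 \qquad
 \sqrt{\lambda_+}\,C_1C_3\leq\frac{\lambda_-}{2K}\min\Bigl(\frac w4,w^2\Bigr)\leq\frac{\sigma^2}{8K}.
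\]
So Theorem~\ref{th:basin} applies in both cases.
\end{proof}

\subsection{Counterexample for Remark~\ref{rem:printed}}\label{app:ex}

No proof above depends on this example. Take $k=d=\epsilon=1$, $R=\frac12$, $\beta=\frac14$, $\rho=\cos$ and, for a large integer $q$,
\[
 \alpha(s)=\bigl(\exp(\mathrm{i}s),f(s)\bigr),\qquad f(s)=\tfrac1{12}\bigl(1+q^{-1}\cos qs\bigr).
\]
Like the Gaussian, this kernel satisfies $\rho(z)\geq1-\kappa^2z^2/2$. That is the comparison used in the proofs of \cite{TA}, although its Assumption 2.1 prints the reverse inequality.

Here $\|x\|_h=|(Ax)_1|$, so coherence holds with $\mu=1$. For $x=b\delta_s-a\delta_t$ with $|s-t|\leq1$, the norm $\|x\|_h$ is at least $|b-a|\cos\frac{s-t}2\geq\frac12|b-a|$, and at least $|a\sin(s-t)|\geq\frac12|a||s-t|$. Thus
\[
 |(Ax)_2|\leq\tfrac16|b-a|+\tfrac1{12}|a||s-t|\leq\tfrac12\|x\|_h ,
\]
and the RIP holds with $\gamma=\frac14$ for every $q$.

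Let $e=0$ and $\theta^*=(1/q,0)$. Since $D=O(q)$, the product $|a_k|D$ stays bounded as $q\to\infty$, and so do the bounds printed in \cite[Theorems 3.1 and 3.2]{TA}. However, $\|\alpha'(0)\|=1$ and $\ls\alpha''(0),\alpha(0)\rs=-1-\frac{q+1}{144}$. By \eqref{eq:chain}, the second derivative of $g$ in the position, at the point $(\frac18,0)\in\Lambda_\beta$, tends to $-\infty$.

\end{document}
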